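\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact size scaling of nonequilibrium steady state transport in a collective-qubit system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the size scaling of the steady state energy flux through $N$ qubits collectively coupled to two Ohmic baths, working with the full Hamiltonian.
The laws $J_{opt}\propto N$ and $\alpha_{opt}\propto N^{-2}$, proposed as universal for the optimal flux and coupling strength, are proved for the Marcus kinetic equation and disproved for the model itself.
The exact flux obeys a sharp size-independent bound at every coupling and temperature bias.
At resonance it converges to an explicit function of $N\alpha$, with the long-time limit taken before $N\to\infty$.
For bath cutoffs of at least five times the tunneling strength, this function has its only maximum at the superradiant critical point, at all temperatures.
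For the conductance and the zero-bias noise power, the convergence is uniform over all couplings, so the optimal values saturate and the optimal coupling scales as $N^{-1}$ with an explicit prefactor.
\end{abstract}

\maketitle

\section{Introduction}

Qubits that share a radiation field exchange energy with it cooperatively~\cite{dicke}.
When they connect a hot and a cold bath, it is natural to ask how much heat flux can be gained by adding qubits, and which coupling strength gives that gain.

At weak coupling, master equations predict a superradiant flux $J\propto N^2$ for a sufficiently hot source~\cite{vogl}.
A circuit realization has been proposed~\cite{andolina}, and general bounds that grow as powers of $N$ have been derived from master equations~\cite{kamimura}.
For strong coupling, Wang and Sun~\cite{wangsun} used the noninteracting-blip approximation (NIBA) in the Marcus limit.
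They found numerically that the optimal flux grows as $N$ and the optimal coupling falls as $N^{-2}$, and proposed that both laws are universal.
Later master equation studies found that the $N^2$ growth is lost at large $N$~\cite{schaller,chenwang}.
None of these approximations is known to be accurate uniformly in $N$.

Nonperturbative results are scarcer.
The sum rule bound of Taylor and Segal~\cite{taylor} gives $J=O(N\alpha)$ for this model, which does not limit the optimum over the coupling $\alpha$.
It also takes the absorptive response to be positive at every frequency.
Pendry's single-channel bound~\cite{pendry} is usually applied to interacting junctions by inserting a transmission of at most one~\cite{taylor}.
Neither property is guaranteed for inelastic scattering out of equilibrium.
In equilibrium, many spins in a common bath are known to order at a coupling proportional to $1/N$~\cite{winter,scarlatella}.
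A conductance peak at a superradiant transition has been found for the Rabi model, using a quadratic effective Hamiltonian and weak dissipation~\cite{yamamoto}.

Here we obtain the size scaling without Born, Markov or blip approximations.
We prove a size-independent bound on the flux, Eq.~(\ref{bound}), and use it to derive the large-$N$ steady state flux at arbitrary temperature bias, Eq.~(\ref{limit}).
We then locate the optimum, Eqs.~(\ref{opt}) and (\ref{global}).
Section II introduces the model, solves the kinetic equation of Ref.~\cite{wangsun}, and derives exact steady state relations.
Section III contains the scaling results, and Section IV summarizes them with their limitations.
Two longer proofs are given in the appendices.

\section{Nonequilibrium collective-qubit system}

\subsection{Model}

With $\hbar=k_B=1$, the Hamiltonian of Ref.~\cite{wangsun} is
\begin{equation}\label{ham}
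H=-\epsilon_0J_z+\Delta J_x+J_zX+H_S+H_D,\qquad X=X_S+X_D,
\end{equation}
where $H_v=\sum_q\omega_qb^\dag_{q,v}b_{q,v}$ and $X_v=2\sum_q\lambda_{q,v}(b^\dag_{q,v}+b_{q,v})$ for the source and the drain, $v=S,D$.
As in that work, the qubits are in the symmetric multiplet $j=N/2$.
We take $\Delta>0$, and $\epsilon_0=0$ unless stated otherwise.
The spectral densities are
$I_v(\omega)=4\pi\sum_q\lambda_{q,v}^2\delta(\omega-\omega_q)=\alpha_v\omega e^{-\omega/\omega_c}$,
extended to $\omega<0$ as odd functions.
We define $I=I_S+I_D$ and
\begin{equation}
\alpha=\alpha_S+\alpha_D,\qquad p_v=\frac{\alpha_v}{\alpha},\qquad \gamma=4p_Sp_D,\qquad
\xi=\frac{\alpha\omega_c}{\pi},\qquad g=\frac{N\xi}{\Delta}.
\end{equation}
The baths have temperatures $T_S>T_D>0$ and Bose functions $n_v(\omega)$.
We write $\delta T=T_S-T_D$, $\delta n=n_S-n_D$, $\bar T=\sum_vp_vT_v$ and $\bar n=\sum_vp_vn_v$.
In all large-$N$ limits only $N$ and $\alpha$ vary.

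The initial state is the product of the two thermal bath states and an arbitrary state of the multiplet.
A steady state is any limit of the time-averaged correlation functions
$t_l^{-1}\int_0^{t_l}du\,\langle A(u+t)B(u+t')\cdots\rangle$ along a sequence $t_l\to\infty$, at fixed $N$.
Such limits exist because the correlation functions are bounded and equicontinuous.
They coincide with the ordinary long-time limit whenever that exists.
Our results hold for every choice, so uniqueness of the steady state is not assumed.

\subsection{Quantum kinetic equation}

We first explain the laws found in Ref.~\cite{wangsun}.
There the spin hops between levels $E_m=-\xi m^2$.
With $\Delta_m=E_{m+1}-E_m$, the rates for $m\to m+1$ and its reverse are
\begin{equation}
\Gamma^\pm_m=\frac{\Delta^2}{4}\,[j(j+1)-m(m+1)]\sqrt{\frac{\pi}{\xi\bar T}}\,
\exp\Big[-\frac{(\Delta_m\pm\xi)^2}{4\xi\bar T}\Big].
\end{equation}
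They obey detailed balance at the temperature $\bar T$, so the populations are $P_m\propto e^{\xi m^2/\bar T}$.

As in two-state transfer~\cite{nicolin,craven}, the energies given to the baths in one hop are Gaussian, with means $p_v\xi$ and variances $2p_v\xi T_v$, conditioned on energy conservation.
If the spin gains energy $\delta E$, the drain receives on average
$(p_Sp_D\xi\,\delta T-p_DT_D\,\delta E)/\bar T$.
The second term averages to zero in the steady state, where the number of hops per unit time is $2\sum_mP_m\Gamma^+_m$.
Since $\Delta_m+\xi=-2m\xi$, the exponentials in $P_m\Gamma_m^+$ cancel, and the flux is
\begin{equation}\label{marcus}
J_{M}=\frac{\gamma\Delta^2\delta T}{48\,\bar T}\sqrt{\frac{\pi\xi}{\bar T}}\;
\frac{N(N+1)(N+2)}{\sum_{m=-j}^{j}e^{\xi m^2/\bar T}} .
\end{equation}
In terms of $\sigma=\xi j^2/\bar T$,
\begin{equation}
\lim_{N\to\infty}\frac{J_M}{N}=\frac{\sqrt\pi\,\gamma\Delta^2\delta T}{24\,\bar T}\,
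\frac{\sqrt\sigma}{\int_0^1e^{\sigma z^2}dz}.
\end{equation}
The convergence is uniform in $\sigma$, because Jensen's inequality bounds the sum in Eq.~(\ref{marcus}) below by $(N+1)e^{\sigma/3}$.
The limit is strictly log-concave and vanishes at both ends, so it has a unique maximizer $\sigma_*$.
Hence the kinetic equation does give $J_{opt}\propto N$ and $\alpha_{opt}\simeq4\pi\sigma_*\bar T/(\omega_cN^2)$ at every bias.

However, the short-time expansion behind the Marcus rates requires $\xi\bar T\gg\omega_c^2$.
At this optimum $\xi\bar T\simeq4\sigma_*\bar T^2/N^2$, so the expansion fails as $N$ grows.
We therefore return to Eq.~(\ref{ham}).

\subsection{Steady state correlations}

The Heisenberg equations of the baths give
\begin{equation}\label{field}
X_v(t)=\eta_v(t)-2\xi p_v\int_0^tk(t-u)J_z(u)\,du,\qquad
k(t)=\frac{2\omega_c^2t}{(1+\omega_c^2t^2)^2}\quad(t\ge0),
\end{equation}
where $\eta_v$ is the freely evolving Gaussian field.
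We write $k(\omega)=\int_0^\infty e^{i\omega t}k(t)dt$ and denote imaginary parts by a double prime.
The kernel is nonnegative, with $\int k\,dt=1$ and $\int tk\,dt=\pi/2\omega_c$.
For $\omega>0$,
\begin{equation}\label{kernel}
k''(\omega)=\frac{I(\omega)}{2\xi}=\frac{\pi\omega}{2\omega_c}e^{-\omega/\omega_c},\qquad
|1-k(\omega)|\le\frac{\pi\omega}{2\omega_c}.
\end{equation}
Steady state spectra are defined by $\langle A(t)B(0)\rangle=\int\frac{d\omega}{2\pi}e^{-i\omega t}C_{AB}(\omega)$, understood as measures where necessary.
The spectrum of $\eta_v$ is $C_v=2I_v(1+n_v)$, and that of $\eta=\eta_S+\eta_D$ is $C_\eta=2I(1+\bar n)$.
The response function is $\chi(t)=i\langle[J_z(t),J_z(0)]\rangle$ for $t\ge0$, and zero for $t<0$.

The Dyson series expresses $J_z(t)$ through products of free fields, and it converges because $J_z$ is bounded.
Wick's theorem pairs an extra factor $\eta_v(t')$ with each of these fields in turn.
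Removing the field at time $u$ amounts to differentiating with respect to a c-number shift of $\eta(u)$, which gives $-i[J_z(t),J_z(u)]$.
Therefore
\begin{equation}
\langle J_z(t)\eta_v(t')\rangle=-i\int_0^tdu\,\langle[J_z(t),J_z(u)]\rangle\,\langle\eta_v(u)\eta_v(t')\rangle .
\end{equation}
The free correlator is integrable in time, so in the steady state $C_{z\eta_v}=-\chi C_v$.

The spectral matrix of the pair $(J_z,\eta)$ is positive, and $C_\eta$ is a positive function that is smooth for $\omega\ne0$.
It follows that $\chi(\omega)$ is an ordinary function for $\omega\neq0$, and that
\begin{equation}\label{Rdef}
R=C_{zz}-|\chi|^2C_\eta\ge0
\end{equation}
is a finite measure.
It is the inelastic part of the spectrum, analogous to the added noise of an amplifier~\cite{caves}.
For $\omega>0$ set $R_\pm=R(\pm\omega)$ and $f=I\chi$.
The identity $C_{zz}(\omega)-C_{zz}(-\omega)=2\chi''(\omega)$ becomes
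\begin{equation}\label{optical}
f''-|f|^2=\tfrac12 I\,(R_+-R_-).
\end{equation}

The flux out of bath $v$ is $-\langle\dot H_v\rangle=\langle J_z\dot X_v\rangle$.
By Eq.~(\ref{field}) it equals
\begin{equation}
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\omega\,(\chi''C_v-I_vC_{zz})
=\frac{p_v}{\pi}\int_0^\infty d\omega\,\omega I\,[2n_v\chi''-C_{zz}(-\omega)].
\end{equation}
Equation (\ref{field}) also shows that $\langle H-H_S-H_D\rangle$ is bounded in time, so the two fluxes sum to zero:
\begin{equation}\label{balance}
0=\int_0^\infty d\omega\,\omega I\,[2\bar n\chi''-C_{zz}(-\omega)]
=\int_0^\infty d\omega\,\omega I\,[\bar nR_+-(1+\bar n)R_-].
\end{equation}
Eliminating $C_{zz}$ gives the known formula for the flux from source to drain~\cite{ojanen,velizhanin,saito},
\begin{equation}\label{flux}
J=\gamma\int f''\,d\mu,\qquad d\mu=\frac{\omega\,\delta n(\omega)}{2\pi}\,d\omega\quad(\omega>0).
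\end{equation}
The total mass of $\mu$ is the ballistic flux $J_P=\pi(T_S^2-T_D^2)/12$.

\section{Finite-size scaling of photonic energy flux}

\subsection{Size-independent bound}

In equilibrium, detailed balance gives $R_+\ge R_-$, and Eq.~(\ref{optical}) then implies $0\le f''\le1$.
Under a temperature bias this argument is not available, but an integrated version survives.
Put $c=\delta T/\bar T$.
Then
\begin{equation}\label{weights}
\delta n-c\bar n=\frac{T_Dn_S-T_Sn_D}{\bar T}>0,\qquad
c(1+\bar n)-\delta n=\frac{T_S(1+n_D)-T_D(1+n_S)}{\bar T}>0,
\end{equation}
because $y/(e^y-1)$ decreases and $y/(1-e^{-y})$ increases with $y=\omega/T$.
Integrating Eq.~(\ref{optical}) and subtracting $c/4\pi$ times Eq.~(\ref{balance}), we find
\begin{equation}
\int(f''-|f|^2)\,d\mu=\frac1{4\pi}\int_0^\infty d\omega\,\omega I\,
\big\{[\delta n-c\bar n]R_++[c(1+\bar n)-\delta n]R_-\big\}\ge0 .
\end{equation}
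Thus the inelastic processes, taken together, never carry heat from cold to hot.
The Cauchy--Schwarz inequality now gives $(\int f''d\mu)^2\le J_P\int|f|^2d\mu\le J_P\int f''d\mu$, and hence
\begin{equation}\label{bound}
0\le J\le\frac{4\alpha_S\alpha_D}{(\alpha_S+\alpha_D)^2}\,\frac{\pi}{12}\,(T_S^2-T_D^2).
\end{equation}

This holds for every $N$, $\alpha$, $\epsilon_0$ and temperature bias.
The proof applies equally to any finite-dimensional system coupled to both baths through one Hermitian operator.
The right side is Pendry's value~\cite{pendry} reduced by the asymmetry factor $\gamma$, and no assumption on the transmission was needed.
In particular, $J_{opt}\propto N$ is impossible at large $N$.

The same inequalities, with Eq.~(\ref{balance}) and $\bar n\le\delta n/c$, give two estimates that are uniform in $N$:
\begin{equation}\label{apriori}
\int|f|^2d\mu\le J_P,\qquad
\int_0^\infty d\omega\,\omega I\,C_{zz}(-\omega)\le\frac{4\pi J_P}{c}.
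\end{equation}

\subsection{Steady state energy flux}

Let $J_N(g)$ be the exact steady state flux at coupling $\alpha=\pi g\Delta/(N\omega_c)$.
With $x=\omega^2/\Delta^2$, define
\begin{equation}\label{psi}
\psi_g(\omega)=
\begin{cases}
\dfrac{g}{1-x-gk(\omega)}, & 0<g\le1,\\[3mm]
\dfrac{1}{g^2-x-k(\omega)}, & g\ge1,
\end{cases}
\end{equation}
and $\psi_0=0$.
Our main result is that, for any $T_S>T_D>0$ and uniformly on bounded intervals of $g$,
\begin{equation}\label{limit}
\lim_{N\to\infty}J_N(g)=\mathcal J(g)\equiv\frac{\gamma}{2\pi}\int_0^\infty d\omega\,\omega\,
[n_S(\omega)-n_D(\omega)]\;|k''(\omega)\psi_g(\omega)|^2 .
\end{equation}
The two branches of $\psi_g$ belong to the normal and superradiant phases, and $g=1$ is the critical point.
Since $|k''\psi_g|\le1$, dominated convergence shows that $\mathcal J$ is continuous and vanishes as $g\to0$ or $g\to\infty$.

The proof is in Appendix A.
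The form of $\psi_g$ is what a Holstein--Primakoff expansion~\cite{emary} suggests.
That expansion does not establish Eq.~(\ref{limit}), because it assumes where the spin sits after an infinite time, and its fluctuations diverge at $g=1$.
The estimates (\ref{apriori}) remove both difficulties.
The second forces the steady state onto the classical fixed points.
The first excludes the unstable fixed points, and prevents rare large excursions of the spin from carrying a finite flux.

The coupling $\alpha\propto N^{-2}$ corresponds to $g\to0$.
The exact flux therefore tends to zero at the coupling where the kinetic equation predicts a maximum growing as $N$.

\subsection{Optimal coupling strength}

We now show that for $\omega_c\ge5\Delta$ the function $\mathcal J$ increases strictly on $(0,1]$ and decreases strictly on $[1,\infty)$, at all temperatures.
This range includes the value $\omega_c=10\Delta$ used in Ref.~\cite{wangsun}.

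As a function of complex $x$, $\psi_g$ is analytic off the positive axis (Appendix A) and behaves as $-\min(g,1)/x$ at infinity.
With $\rho_g=\psi_g''/\pi=k''|\psi_g|^2/\pi>0$, we thus have
\begin{equation}\label{disp}
\psi_g=\int_0^\infty\frac{\rho_g(y)\,dy}{y-x},\qquad\int_0^\infty\rho_g\,dy=\min(g,1).
\end{equation}
Equation (\ref{limit}) becomes
\begin{equation}\label{wform}
\mathcal J(g)=\frac{\pi\gamma\Delta^2}{8\omega_c}\int_0^\infty w(x)\rho_g(x)\,dx,\qquad
w=e^{-\omega/\omega_c}\int_{T_D}^{T_S}dT\,\Big[\frac{\omega/2T}{\sinh(\omega/2T)}\Big]^2 .
\end{equation}
The weight $w$ decreases strictly to zero.
After integration by parts, it suffices to prove the stated monotonicity for $M_g(r)=\int_0^r\rho_g\,dx$ at every $r>0$.

For $g>1$ we have $\partial_g\psi_g=-2g\psi_g^2$, so $\partial_g\rho_g=-4g\rho_g\,\mathrm{Re}\,\psi_g$.
We insert the principal value of Eq.~(\ref{disp}).
The region $x,y<r$ cancels by antisymmetry, leaving
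\begin{equation}
\partial_gM_g(r)=-4g\int_0^rdx\int_r^\infty dy\,\frac{\rho_g(x)\rho_g(y)}{y-x}<0 .
\end{equation}
For $g<1$ we have $g^2\partial_g\psi_g=(1-x)\psi_g^2$, and symmetrizing the same region gives
\begin{equation}
g^2\partial_gM_g(r)=M_g(r)^2+2\int_0^rdx\int_r^\infty dy\,\frac{(1-x)\rho_g(x)\rho_g(y)}{y-x},
\end{equation}
which is positive for $r\le1$.

For $g<1$ and $r>1$ we use $\partial_gM_g(r)=1-\int_r^\infty\partial_g\rho_g\,dx$.
Put $u=x-1$ and $\theta=\pi\Delta/2\omega_c$.
Then $\partial_g\psi_g=-u/(u+gk)^2$, so $|\partial_g\rho_g|\le2guk''/(\pi|u+gk|^3)$.
For $u>0$, Eq.~(\ref{kernel}) gives $k''\le\theta\sqrt{1+u}$ and
$|u+gk|\ge u+g-g\theta(1+u)\ge(1-\theta)(u+g)$.
Substituting $u=gv$, we obtain
\begin{equation}
\int_1^\infty|\partial_g\rho_g|\,dx\le\frac{2\theta}{\pi(1-\theta)^3}\int_0^\infty\frac{v\,dv}{(1+v)^{5/2}}
=\frac{8\theta}{3\pi(1-\theta)^3}.
\end{equation}
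This is less than one for $\theta\le\pi/10$, which completes the proof.

Consequently, when the flux is optimized over any window $0\le g\le G$ with $G\ge1$, the optimal coupling and flux satisfy
\begin{equation}\label{opt}
N\alpha_{opt}\to\frac{\pi\Delta}{\omega_c},\qquad J_{opt}\to\mathcal J(1).
\end{equation}
For the supremum over all couplings, Eqs.~(\ref{bound}) and (\ref{limit}) give
\begin{equation}\label{sandwich}
\mathcal J(1)\le\liminf_{N\to\infty}\,\sup_\alpha J\le\limsup_{N\to\infty}\,\sup_\alpha J\le\gamma J_P .
\end{equation}
The unrestricted optimal flux is therefore of order $N^0$.
Moreover, any sequence of couplings that asymptotically attains it has $\liminf N\alpha\ge\pi\Delta/\omega_c$, which excludes the $N^{-2}$ law.

The saturated value has simple bounds.
The next term in the large-$x$ expansion of $\psi_1$ shows that $\rho_1$ is a probability density with mean one.
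Also $1-\omega/\omega_c-\omega^2/(12T_ST_D)\le w/\delta T\le1$.
Using $\int\sqrt x\,\rho_1dx\le1$, we get
\begin{equation}
1-\frac{\Delta}{\omega_c}-\frac{\Delta^2}{12T_ST_D}\;\le\;
\frac{8\omega_c\,\mathcal J(1)}{\pi\gamma\Delta^2\,\delta T}\;\le\;1 .
\end{equation}
The upper end is the sum rule value~\cite{taylor} at $g=1$.
For $\omega_c=10\Delta$, $T_S=4\Delta$, $T_D=2\Delta$ and equal couplings, $\mathcal J(1)$ lies between $0.069\Delta^2$ and $0.079\Delta^2$.

At the critical point $1-x-\mathrm{Re}\,k=o(\omega)$, so $|k''\psi_1|\to1$ as $\omega\to0$.
Hence $\mathcal J(1)/(\gamma J_P)\to1$ as $T_S\to0$.
The two sides of Eq.~(\ref{sandwich}) then meet, and the constant in Eq.~(\ref{bound}) cannot be improved for any asymmetry.

\subsection{Conductance and noise power}

At small bias the restriction to a window can be removed.
The conductance at temperature $T>0$ is~\cite{saito}
\begin{equation}\label{kappa}
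\kappa_N(g)=\frac{\gamma}{2\pi}\int_0^\infty d\omega\,\omega\,\frac{\partial n}{\partial T}\,I\chi'',
\end{equation}
with $\chi$ evaluated in the Gibbs state of Eq.~(\ref{ham}).
The zero-bias noise power is $S=2T^2\kappa_N$ by the fluctuation-dissipation relation~\cite{esposito}.
Let $\mathcal K(g)$ be the integral in Eq.~(\ref{limit}) with $n_S-n_D$ replaced by $\partial n/\partial T$.
Appendix B proves that
\begin{equation}\label{uniform}
\lim_{N\to\infty}\;\sup_{0\le g<\infty}|\kappa_N(g)-\mathcal K(g)|=0 .
\end{equation}
The monotonicity proof above applies unchanged to $\mathcal K$.
For $\omega_c\ge5\Delta$, optimization over all couplings therefore gives
\begin{equation}\label{global}
\alpha_{opt}=\frac{\pi\Delta}{N\omega_c}\,[1+o(1)],\qquad
\kappa_{opt}\to\mathcal K(1),\qquad S_{opt}\to2T^2\mathcal K(1).
\end{equation}
The leading optimal coupling is independent of the temperature and of the asymmetry between the baths.

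\section{Conclusion}

The laws $J_{opt}\propto N$ and $\alpha_{opt}\propto N^{-2}$ are exact asymptotic properties of the Marcus kinetic equation, but the collective-qubit Hamiltonian does not obey them.
Its optimal flux is of order $N^0$ at every temperature bias.
Its flux converges to the function $\mathcal J$ of $N\alpha$ in Eq.~(\ref{limit}), which for $\omega_c\ge5\Delta$ peaks at the superradiant critical point.
At large $N$, adding qubits lowers the coupling needed to reach this peak as $1/N$, and leaves its height unchanged.

Some questions remain open.
At finite bias, couplings with $N\alpha\to\infty$ are controlled only by Eq.~(\ref{bound}), and we have excluded a competing maximum there only in linear response.
We have not obtained a rate of convergence in $N$, the scaling function for $\epsilon_0\ne0$, or the higher cumulants at finite bias.

\appendix

\section{Large-size limit of the steady state}

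We show that $J_N(g_N)\to\mathcal J(g)$ whenever $g_N\to g<\infty$, which is equivalent to Eq.~(\ref{limit}).
It suffices to find, within any subsequence, a further subsequence with this limit, so we pass to subsequences freely.
We first take $g>0$.
Linearization around the classical motion at fixed time goes back to Hepp and Lieb~\cite{hepp}.
Steps 2, 4 and 5 below extend it to the steady state.

The operators $s_a=J_a/j$ have norm one and obey
\begin{equation}\label{bloch}
\dot s_x=-Xs_y,\qquad\dot s_y=Xs_x-\Delta s_z,\qquad\dot s_z=\Delta s_y .
\end{equation}
Time zero now denotes an arbitrary time in the steady state.
We write $\Psi_N=2\xi\chi$, so that $f=k''\Psi_N$.

\emph{Step 1: commutators.}
Fix $b\in\{x,y,z\}$.
For $t\ge0$ let $D_a(t)=i[s_a(t),J_b(0)]$ and $W(t)=i[X(t),J_b(0)]$.
The bath operators at time zero commute with $J_b(0)$.
Integrating the bath equations from that time gives $W(t)=-g_N\Delta\int_0^tk(t-u)D_z(u)du$.
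From Eq.~(\ref{bloch}),
\begin{equation}\label{var}
\dot D_x=-XD_y-Ws_y,\qquad\dot D_y=XD_x+Ws_x-\Delta D_z,\qquad\dot D_z=\Delta D_y .
\end{equation}
For a unit vector $\varphi$ put $d^2=\sum_a\|D_a\varphi\|^2$.
The terms containing $X$ and $\Delta$ cancel in the derivative of $d^2$, since $X$ is Hermitian.
Hence $\dot d\le\sqrt2\|W\|$, with $d(0)\le\sqrt2$.
Since $\int k\,dt=1$, Gronwall's inequality gives
\begin{equation}\label{gron}
\|D_a(t)\|\le\sqrt2\,e^{\sqrt2g_N\Delta t}.
\end{equation}
Thus $s_a(t)$ and $X(t)$ commute with $s_b(0)$ up to $O(1/N)$ in operator norm.
For $b=z$ we have $\Psi_N(t)=g_N\Delta\langle D_z(t)\rangle$, so $\Psi_N$ has an exponential bound that is uniform in $N$.

\emph{Step 2: concentration on fixed points.}
Let $\|A\|_2=\langle A^\dag A\rangle^{1/2}$, and write $A\approx B$ if $\|A-B\|_2\to0$.
The functions $\langle s_z(t)s_z(0)\rangle$ are uniformly bounded and Lipschitz.
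Along a subsequence they converge to a continuous function, and their spectra $C_{zz}/j^2$ converge weakly by L\'evy's continuity theorem.
Since $I=g_N\Delta k''/j$, the second estimate in Eq.~(\ref{apriori}) reads
\begin{equation}
\int_0^\infty d\omega\,\omega k''\,C_{zz}(-\omega)/j^2=O(1/N).
\end{equation}
The limiting spectrum therefore has no weight at negative frequencies.
By Step 1 the limiting correlation function is real, so its spectrum is symmetric.
It is thus concentrated at $\omega=0$, which means $s_z(t)\approx s_z(0)$ for each $t$.
Since $\langle\eta^2\rangle=O(\alpha)=O(1/N)$, Eq.~(\ref{field}) gives
\begin{equation}\label{slave}
X(t)\approx-g\Delta s_z(0).
\end{equation}

Next, $\|\ddot s_z\|_2$ is uniformly bounded, so Taylor's formula gives
$\Delta h\|s_y\|_2\le\|s_z(h)-s_z(0)\|_2+O(h^2)$.
Letting $N\to\infty$ and then $h\to0$ shows that $s_y\approx0$.
Equations (\ref{bloch}) and (\ref{slave}), with Step 1, now give $\dot s_x\approx0$, and then
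$\dot s_y(t)\approx-\Delta[1+gs_x(0)]s_z(0)$.
Integrating the last relation over a fixed interval yields $(1+gs_x)s_z\approx0$.

The components of $\bm s(0)$ are bounded and asymptotically commute, and $\bm s^2\to1$.
Along a subsequence their moments converge to those of a probability measure $P$ on the unit sphere.
By the relations just proved, $P$ is supported on the points
\begin{equation}\label{points}
\bm n=(-1,0,0),\qquad(1,0,0),\qquad\text{and, if }g>1,\quad\big(-1/g,\,0,\,\pm\sqrt{1-g^{-2}}\big).
\end{equation}

\emph{Step 3: response at fixed time.}
Choose Hermitian polynomials $F_{\bm n}$ in $\bm s(0)$ that sum to one, with $F_{\bm n}$ classically equal to one at $\bm n$ and zero at the other points (\ref{points}).
Steps 1 and 2 give
\begin{equation}
[s_a(t)-n_a]F_{\bm n}\approx0,\qquad[X(t)+g\Delta n_z]F_{\bm n}\approx0 .
\end{equation}
Take $b=z$, so that $\bm D(0)=(s_y,-s_x,0)$.
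For two of the points $\bm n,\bm l$, set $y_a(t)=\langle F_{\bm n}D_a(t)F_{\bm l}\rangle$.
In Eq.~(\ref{var}), $X$ stands on the left and $s_a$ on the right.
By the Cauchy--Schwarz inequality and Eq.~(\ref{gron}), we may replace them by $-g\Delta n_z$ and $l_a$.
With $*$ denoting convolution in time,
\begin{equation}
\dot y_x=g\Delta n_zy_y,\qquad
\dot y_y=-g\Delta n_zy_x-g\Delta l_x\,k*y_z-\Delta y_z,\qquad
\dot y_z=\Delta y_y,
\end{equation}
up to errors that tend to zero and are bounded on bounded time intervals.
The initial data tend to $\delta_{\bm n\bm l}P(\bm n)(0,-n_x,0)$.
By Gronwall's inequality the solutions converge to those of the error-free system.
Summing over $\bm n,\bm l$ and solving by Laplace transformation, we obtain
\begin{equation}\label{mix}
\Psi_N(t)\to\Psi(t)=\sum_{\bm n}P(\bm n)\psi_{\bm n}(t),\qquad
\psi_{\bm n}(\omega)=\frac{-gn_x}{1+g^2n_z^2-\omega^2/\Delta^2+gn_xk(\omega)},
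\end{equation}
where the transform is first defined for large $\mathrm{Im}\,\omega$.

\emph{Step 4: exclusion of unstable points.}
In the upper half plane, $k(\omega)=\frac2\pi\int_0^\infty\nu k''(\nu)\,d\nu/(\nu^2-\omega^2)$.
Hence $\mathrm{Im}\,k$ has the sign of $\mathrm{Im}\,\omega^2$, and $0<k(i\nu)<1$ for $\nu>0$.
For $n_x<0$, poles of $\psi_{\bm n}$ in this half plane can therefore lie only on the imaginary axis.
There are three cases.

(a) For $\bm n=(-1,0,0)$ with $g\le1$, and for the last two points in Eq.~(\ref{points}), $\psi_{\bm n}=\psi_g$.
The denominator is positive on the positive imaginary axis and has a nonzero imaginary part for real $\omega\neq0$.
So $\psi_g$ is analytic in the upper half plane and continuous up to the real axis, apart from a singularity $O(1/|\omega|)$ at the origin when $g=1$.

(b) For $\bm n=(-1,0,0)$ with $g>1$, the denominator changes sign on the positive imaginary axis, so there is a pole on that axis.

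(c) For $\bm n=(1,0,0)$, the denominator is $1-\omega^2/\Delta^2+gk(\omega)$.
On the real axis its imaginary part has the sign of $\omega$, and its argument increases by $2\pi$ in total.
A large upper semicircle adds another $2\pi$.
There are thus two zeros in the upper half plane.
They are off the imaginary axis, where the denominator is positive, so these poles cannot cancel those of case (b).

Let $\phi(t)$ have the Fourier transform $\phi(\omega)=\omega^2e^{-\omega^2/\Delta^2}$.
Then
\begin{equation}\label{test}
(\phi*\Psi_N)(t)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,e^{-i\omega t}\phi(\omega)\frac{f(\omega)}{k''(\omega)} .
\end{equation}
No term concentrated at $\omega=0$ appears, because $\Psi_N(t)$ is bounded for each $N$ and $\int\phi\,dt=0$.
The integral $\int_0^\infty d\omega\,\phi^2/(k''^2\omega\,\delta n)$ is finite.
By the Cauchy--Schwarz inequality and the first estimate in Eq.~(\ref{apriori}), the expression (\ref{test}) is bounded uniformly in both $t$ and $N$.

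By Eq.~(\ref{gron}) and dominated convergence, $\phi*\Psi_N\to\phi*\Psi$ pointwise.
Hence $\phi*\Psi$ is bounded, and it has Gaussian decay as $t\to-\infty$.
Its transform $\phi(\omega)\Psi(\omega)$ is therefore analytic in the whole upper half plane.
Since $\phi$ has no zeros there, the points of types (b) and (c) must have $P(\bm n)=0$.
We conclude that $\Psi=\psi_g$.

\emph{Step 5: the flux.}
By Eq.~(\ref{apriori}), $f$ converges weakly in $L^2(\mu)$ along a subsequence, say to $f_\infty$.
Take this limit in Eq.~(\ref{test}).
The left side tends to $\phi*\psi_g$, whose inversion contour can be moved to the real axis by (a).
Uniqueness of Fourier transforms gives $f_\infty=k''\psi_g$.
Constants belong to $L^2(\mu)$, so Eq.~(\ref{flux}) yields
\begin{equation}
J_N(g_N)\to\gamma\int k''\psi_g''\,d\mu=\mathcal J(g).
\end{equation}
Finally, if $g_N\to0$, Eq.~(\ref{gron}) gives $\Psi_N(t)\to0$ directly, and the same argument gives $J_N\to0$.

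\section{Uniform limit of the conductance}

To prove Eq.~(\ref{uniform}), we show that $\kappa_N(g_N)\to\mathcal K(g)$ whenever $g_N\to g\in[0,\infty]$, with $\mathcal K(\infty)=0$.
Averages are taken in the Gibbs state at $\beta=1/T$.
Bath traces are evaluated for finitely many modes before the continuum limit is taken.

\emph{Finite $g$.}
In equilibrium, $\chi''\ge0$ and $C_{zz}(-\omega)=2n\chi''$ for $\omega>0$.
The $f$-sum rule gives
\begin{equation}\label{fsum}
\frac2\pi\int_0^\infty\omega\Psi_N''\,d\omega=-2\xi\Delta\langle J_x\rangle\le g_N\Delta^2 .
\end{equation}
Hence $\kappa_N=O(g_N)$, which settles $g=0$.
For $g>0$, the inequality $In\le\alpha T$ shows that $\int_0^\infty\omega IC_{zz}(-\omega)d\omega$ is bounded in $N$.
As in Step 2 of Appendix A, $s_z(t)\approx s_z(0)$.

To recover Eq.~(\ref{slave}), set $V=X+2\xi J_z$.
A displacement of the bath modes maps $H$ to $H+aV+\xi a^2$ for any real $a$.
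Invariance of the partition function at order $a^2$ gives $\beta^{-1}\int_0^\beta\langle V(-i\tau)V\rangle d\tau=2\xi T$.
Harris's inequality~\cite{harris}, which follows from $y\coth y\le1+y^2/3$, then gives
\begin{equation}
\langle V^2\rangle\le2\xi T+\frac\beta{12}\langle[V,[H,V]]\rangle
=2\xi T+\frac\beta{3}\big(\xi\omega_c^2-\xi^2\Delta\langle J_x\rangle\big)=O(1/N).
\end{equation}
Thus Eq.~(\ref{slave}) holds, and Eq.~(\ref{mix}) follows as before.

Equation (\ref{fsum}) implies $|\Psi_N(t)|\le g_N\Delta^2t$, which excludes poles of $\Psi$ in the upper half plane.
Hence $\Psi=\psi_g$, and $\Psi_N(i\nu)\to\psi_g(i\nu)$ for every $\nu>0$.
The quantities
\begin{equation}\label{stieltjes}
\Psi_N(i\nu)=\frac2\pi\int_0^\infty\frac{\omega\Psi_N''(\omega)}{\omega^2+\nu^2}\,d\omega
\end{equation}
are Stieltjes transforms of the positive measures $\omega\Psi_N''d\omega$, whose masses are bounded.
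These measures therefore converge when tested against continuous functions vanishing at infinity.
The test function $k''\,\partial n/\partial T$ gives $\kappa_N\to\mathcal K(g)$.

\emph{Diverging $g$.}
Now let $N\to\infty$ and $g=g_N\to\infty$ at any relative rate, and put $\nu_l=2\pi lT$.
The function $(\omega^2+\nu_1^2)k''\,\partial n/\partial T$ is bounded.
By Eqs.~(\ref{kappa}) and (\ref{stieltjes}), it suffices to prove $\Psi_N(i\nu_1)\to0$.

Let $Z=\mathrm{Tr}\,e^{-\beta H}/\mathrm{Tr}\,e^{-\beta(H_S+H_D)}$ and $Z_0=\mathrm{Tr}\,e^{-\beta H_0}$, where $H_0=\Delta J_x-\xi J_z^2$.
Expand both as sums over closed imaginary-time paths $m(\tau)$ of $J_z$.
The weights are positive, since closed paths have an even number of hops.
After the baths are integrated out, the weight in $Z$ is the weight in $Z_0$ multiplied by $e^{-U}$, where
\begin{equation}
U=\beta\xi\sum_{l\ne0}[1-k(i|\nu_l|)]\,|m_l|^2\ge0,\qquad
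m_l=\frac1\beta\int_0^\beta e^{i\nu_l\tau}m(\tau)\,d\tau .
\end{equation}
In the full measure, $\Psi_N(i\nu_1)=2\beta\xi\langle|m_1|^2\rangle$ and $\langle e^U\rangle=Z_0/Z$.
Jensen's inequality gives
\begin{equation}\label{jensen}
[1-k(i\nu_1)]\,\Psi_N(i\nu_1)\le\langle U\rangle\le\ln(Z_0/Z).
\end{equation}
We now bound $Z$ from below and $Z_0$ from above.
Put $\sin\vartheta=1/g$, $\bm n_\pm=(-\sin\vartheta,0,\pm\cos\vartheta)$ and $E_*=-\xi j^2(1+g^{-2})$.

For the lower bound, take the spin coherent states along $\bm n_\pm$, each with thermal baths displaced by the force due to $\langle J_z\rangle$.
Both product states have energy $E_*$ relative to the free baths.
The spin states have overlap of modulus $g^{-N}$.
By monotonicity of relative entropy under partial trace~\cite{lindblad}, mixing the two product states equally gains at least the entropy of the mixed spin state, which is $\ln2-o(1)$.
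The Gibbs variational principle gives
\begin{equation}\label{lower}
\ln Z\ge-\beta E_*+\ln2-o(1).
\end{equation}

For the upper bound, define $L=j-\bm n_+\cdot\bm J$, $Y=J_z-j\cos\vartheta$ and $J_\perp=J_x\cos\vartheta+J_z\sin\vartheta$.
The eigenvalues of $L$ are $0,1,\dots,2j$, and
\begin{equation}
H_0-E_*=\xi(2jL-Y^2),\qquad Y=-L\cos\vartheta+J_\perp\sin\vartheta,\qquad J_\perp^2\le j+2jL .
\end{equation}
A single hopping element, of size at most $\Delta j$, connects the subspaces $m\ge0$ and $m<0$.
It is bounded below by $-\Delta j$ times the projector on its two end states.
These states have $|m|\le1$, so for large $N$ and $g$ they satisfy $Y^2\ge j^2/2$, that is, $\Delta j\le4\xi Y^2/g$.
Therefore $H_0-E_*\ge B_+\oplus B_-$.
Here $B_+$ is the restriction of the quadratic form $\xi[2jL-(1+4/g)Y^2]$ to $m\ge0$, and $B_-$ is the restriction of its mirror image to $m<0$.

Let $\varphi$ be a unit vector supported on $m\ge0$, and put $\ell=\langle\varphi|L|\varphi\rangle$.
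The vector $Y\varphi$ lies in the same subspace, on which $0\le L\le j(1+1/g)$ as a form.
The Cauchy--Schwarz inequality for this form gives
\begin{equation}
\|Y\varphi\|^2\le|\langle Y\varphi|L|\varphi\rangle|+\frac{\|Y\varphi\|\,\|J_\perp\varphi\|}{g}
\le\|Y\varphi\|\Big[\sqrt{j(1+1/g)\ell}+\frac{\sqrt{j+2j\ell}}{g}\Big].
\end{equation}
Using $(a+b)^2\le\frac54a^2+5b^2$, we get $(1+4/g)\|Y\varphi\|^2\le\frac32j\ell+6j/g^2$ for large $g$.
Since $\xi j=g\Delta/2$, it follows that $B_+\ge g\Delta L/4-3\Delta/g$ on this subspace.
By the min-max principle, the $l$th eigenvalue of each of $B_\pm$ is at least $g\Delta l/4-3\Delta/g$, for $l=0,1,\dots$.
Hence
\begin{equation}\label{upper}
Z_0\le\frac{2\,e^{-\beta E_*+3\beta\Delta/g}}{1-e^{-\beta g\Delta/4}} .
\end{equation}
Equations (\ref{jensen}), (\ref{lower}) and (\ref{upper}) give $\Psi_N(i\nu_1)\to0$, which completes the proof.

\begin{thebibliography}{99}
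\bibitem{dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{vogl} M. Vogl, G. Schaller, and T. Brandes, Ann. Phys. \textbf{326}, 2827 (2011).
\bibitem{andolina} G. M. Andolina, P. A. Erdman, F. No\'e, J. Pekola, and M. Schir\`o, arXiv:2401.17469.
\bibitem{kamimura} S. Kamimura, K. Yoshida, Y. Tokura, and Y. Matsuzaki, Phys. Rev. Lett. \textbf{131}, 090401 (2023).
\bibitem{wangsun} C. Wang and K. Sun, arXiv:1508.02256.
\bibitem{schaller} G. Schaller, G. G. Giusteri, and G. L. Celardo, Phys. Rev. E \textbf{94}, 032135 (2016).
\bibitem{chenwang} X.-M. Chen and C. Wang, arXiv:1903.01058.
\bibitem{taylor} E. Taylor and D. Segal, Phys. Rev. Lett. \textbf{114}, 220401 (2015).
\bibitem{pendry} J. B. Pendry, J. Phys. A \textbf{16}, 2161 (1983).
\bibitem{winter} A. Winter and H. Rieger, Phys. Rev. B \textbf{90}, 224401 (2014).
\bibitem{scarlatella} O. Scarlatella and M. Schir\`o, arXiv:1611.09378.
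\bibitem{yamamoto} T. Yamamoto and Y. Tokura, arXiv:2502.14447.
\bibitem{nicolin} L. Nicolin and D. Segal, J. Chem. Phys. \textbf{135}, 164106 (2011).
\bibitem{craven} G. T. Craven and A. Nitzan, Proc. Natl. Acad. Sci. USA \textbf{113}, 9421 (2016).
\bibitem{caves} C. M. Caves, Phys. Rev. D \textbf{26}, 1817 (1982).
\bibitem{ojanen} T. Ojanen and A.-P. Jauho, Phys. Rev. Lett. \textbf{100}, 155902 (2008).
\bibitem{velizhanin} K. A. Velizhanin, M. Thoss, and H. Wang, J. Chem. Phys. \textbf{133}, 084503 (2010).
\bibitem{saito} K. Saito and T. Kato, Phys. Rev. Lett. \textbf{111}, 214301 (2013).
\bibitem{emary} C. Emary and T. Brandes, Phys. Rev. E \textbf{67}, 066203 (2003).
\bibitem{esposito} M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys. \textbf{81}, 1665 (2009).
\bibitem{hepp} K. Hepp and E. H. Lieb, Helv. Phys. Acta \textbf{46}, 573 (1973).
\bibitem{harris} A. B. Harris, J. Math. Phys. \textbf{8}, 1044 (1967).
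\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\end{thebibliography}

\end{document}
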